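\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\def\DA{{\cal D}(A)}
\def\N{{\cal N}}
\def\B{{\cal B}}
\def\T{{\cal T}}
\def\Ot{\widetilde O}
\def\eps{\varepsilon}
\def\bx{{\bf x}}

\title{The Optimal Resolution for Discrete-in-time\\
Data Assimilation with Infrequent Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a logarithmic factor, how the resolution needed to recover a solution of the two-dimensional periodic Navier--Stokes equations grows with the time $\delta$ between observations. Existing convergence proofs ask for a number of measurements that is exponential in $\delta$. We show that a number proportional to $\delta$ suffices, for every bounded force and every interpolant observable of type I or II. Conversely, no algorithm can succeed for all bounded forces with fewer than $c\delta/(\log\delta)^3$ low Fourier modes, grid values or volume elements. We prove this by constructing smooth time-dependent forces, bounded independently of $\delta$, with two solutions that give identical data and do not approach each other.
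\end{abstract}

\section{Introduction}

Data assimilation recovers the state of a flow from its equations of motion and a sequence of incomplete measurements. An observing system has a spatial resolution $h$ and a time $\delta$ between observations, and one would like to know at what rate one of these can be exchanged for the other. In this paper we find that rate, up to a logarithmic factor, for the two-dimensional Navier--Stokes equations.

Hayden, Olson and Titi \cite{HOT} proved that inserting the low Fourier modes into the model at discrete times recovers the solution. Celik, Olson and Titi \cite{COT} added a spectral filter and obtained convergence for general interpolants and every $\delta>0$, provided $h$ is small enough. In their proof the squared error may grow by a factor $e^{\beta\delta}$ between observations, while an insertion gains only a power of $h$. The resulting condition is $h^{-2}\gtrsim e^{\beta\delta}$. The discrete nudging scheme of Foias, Mondaini and Titi \cite{FMT} requires $\delta$ to be small. For observations that are continuous in time there is a well-developed theory of upper bounds, see \cite{FP,FT,JT,AOT}. Lower bounds are far less understood, as Kalantarov, Kostianko and Zelik \cite{KKZ} emphasize, and we know of none that grows with $\delta$. Thus anything between bounded and exponential growth has been possible. We show that the true growth is essentially linear.

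We use units in which the viscosity is $1$ and the periodic domain is $\Omega=[0,2\pi]^2$. Let $H$, $V$ and $\DA$ be the spaces of divergence-free, mean-zero periodic vector fields in $L^2$, $H^1$ and $H^2$. Let $A=-\Delta$, and let $B(u,v)$ be the projection of $u\cdot\nabla v$ onto $H$. We write $\|\cdot\|_r$ for the homogeneous $H^r$ norm, and for vector fields also $|u|=\|u\|_0$ and $\|u\|=\|u\|_1$. The equations are
\begin{equation}\label{nse}
\frac{dU}{dt}+AU+B(U,U)=f,\qquad f\in L^\infty([t_0,\infty);H).
\end{equation}
Throughout, $G\ge1$ is a bound for $|f(t)|$, so that $G$ is the Grashof number. Let $S(t,s;\cdot)$ be the solution operator. The ball
$$\B=\{u\in V:\|u\|\le 2G\}$$
is absorbing and forward invariant. The following class of observations is taken from \cite{AOT,COT}.

\begin{definition}\label{interp}
A linear operator $I_h\colon\DA\to L^2$ is an {\it interpolant observable\/} if
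\begin{equation}\label{typetwo}
\|u-I_hu\|_{L^2}^2\le c_1h^2\big(\|u\|^2+h^2|Au|^2\big)\qquad\hbox{for all }u\in\DA .
\end{equation}
\end{definition}

These are the type-II interpolants of \cite{COT}, and they include those of type I. For an integer $M\ge2$, the three {\it standard observations of order $M$\/} are
\begin{enumerate}
\item[(i)] the Fourier coefficients of the velocity with $|k|\le M$;
\item[(ii)] its values at the $M^2$ points of the grid $(2\pi/M)\mathbb Z^2$;
\item[(iii)] its averages over the $M^2$ squares of that grid.
\end{enumerate}
Each consists of about $M^2$ numbers and defines an interpolant observable with $h=2\pi/M$ and an absolute constant $c_1$, see \cite{JT,AOT}. They make sense for every solution of \eqref{nse} after the initial time. For a general interpolant we assume, as in \cite{COT}, that $f$ is regular enough for solutions to lie in the domain of $I_h$ after the initial time. None of our constants depends on this regularity.

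Our algorithm makes its correction a short time $\tau$ before each observation, and lets the equations carry the correction to the observation time. We take $\tau=c_0G^{-4}$, where $c_0\le1$ is an absolute constant fixed in Section \ref{secupper}.

\begin{definition}\label{algorithm}
Let $\tau\le t_{n+1}-t_n\le\delta$, and let the data $y_n$ satisfy $\|y_n-I_hU(t_n)\|_{L^2}\le\eta$ for $n\ge1$, where $\eta\ge0$. Start from any $u_0\in\B$ and put $u(t)=S(t,t_n;u_n)$ for $t\in[t_n,t_{n+1})$. Among all $z\in\B$ such that
$$\|I_hS(t_{n+1},t_{n+1}-\tau;z)-y_{n+1}\|_{L^2}\le\eta,$$
let $z_n$ be one that is nearest in $V$ to the forecast $u(t_{n+1}-\tau)$. Set
$$u_{n+1}=S(t_{n+1},t_{n+1}-\tau;z_n).$$
\end{definition}

This is a form of variational assimilation \cite{LT} whose window does not depend on $\delta$. If one takes $\tau=\eta=0$, observes Fourier modes and drops the constraint $z\in\B$, it becomes the direct insertion of \cite{HOT}. Our first result is

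\begin{theorem}\label{upper}
There is a constant $C_0$, depending only on $c_1$, with the following property. Let $U$ solve \eqref{nse} with $U(t_0)\in\B$, and suppose that
\begin{equation}\label{linear}
h^{-2}\ge C_0G^6(1+\delta).
\end{equation}
Then the points $z_n$ in Definition \ref{algorithm} exist, and
$$\|U(t_n)-u_n\|\le\max\big\{4Ge^{-(t_n-t_0)},\,4\eta/h\big\}.$$
If $\eta=0$, then $\|U(t)-u(t)\|\to0$ exponentially as $t\to\infty$.
\end{theorem}

Our second result, whose proof takes up most of the paper, shows that no algorithm can do much better.

\begin{theorem}\label{lower}
For every integer $s\ge1$ there are constants $R$ and $C_*$ with the following property. Take any of the three standard observations of order $M\ge2$, and any times such that
$$t_{n+1}-t_n\ge C_*M^2(\log M)^3\qquad\hbox{for all }n\ge0.$$
Then there are a smooth force $f$ and two smooth solutions $U^+$ and $U^-$ of \eqref{nse} with this force, all three bounded by $R$ in $C^s(\Omega\times[t_0,\infty))$, such that for every $n\ge0$ the observations of $U^+(t_n)$ and $U^-(t_n)$ are equal, while
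$$\max_{t_n\le t\le t_{n+1}}\|U^+(t)-U^-(t)\|\ge1.$$
\end{theorem}

Say that an observation is {\it determining for $(\delta,G)$\/} if, for every force bounded by $G$, any two solutions with the same data at the times $t_0+n\delta$ approach each other. For each standard observation let $M(\delta,G)$ be the least order that is determining. Together the theorems give

\begin{corollary}\label{law}
There are absolute constants $c,C,G_*>0$ such that for $G\ge G_*$ and $\delta\ge2$,
$$\frac{c\,\delta}{(\log\delta)^3}\le M(\delta,G)^2\le CG^6\delta .$$
\end{corollary}

In other words, what matters is the number of measurements per unit time. A fixed number per unit time is enough, however rarely the measurements are delivered, and this number cannot be reduced by more than a logarithmic factor. The forces in Theorem \ref{lower} depend on time and on the observation schedule. We make no claim of necessity for steady forces. For a steady analytic force, Friz and Robinson \cite{FR} showed that finitely many suitably placed nodes distinguish all points of the attractor.

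Theorem \ref{upper} rests on the Dirichlet quotient method from the theory of backward uniqueness \cite{AN,BT}, see also \cite{Kuk}. A difference of two solutions that is invisible at an observation time has frequency at least $c/h$. It must then have had a comparable frequency for a definite length of time, and so it has lost a factor $e^{-c/h^2}$.

For Theorem \ref{lower} we must drive a difference of solutions to frequency $M$ at nearly this minimal cost, using a flow that stays bounded together with its space and time derivatives. Moving a solution from one Fourier mode to the next is an idea familiar from counterexamples to unique continuation \cite{Mesh} and to regularity of attractors \cite{EKZ}. The closest earlier construction we know is that of Rowan \cite{Rowan} for passive scalars. In two dimensions it uses velocities that are bounded but have unbounded gradients. We use instead a slowly varying sinusoidal shear and two of its pseudomodes, in the sense of Davies \cite{Davies}, see also \cite{RSH}. The frequency of a pseudomode can be varied continuously, at the price of an error near the point where the pseudomode is smallest. We arrange for each of the two to be largest where the other makes its error. A very small feedback correction to the shear then removes the errors exactly.

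Section \ref{secprelim} collects estimates for the difference of two solutions, and Section \ref{secupper} proves Theorem \ref{upper}. Section \ref{secwaves} describes four elementary operations on plane waves. Section \ref{secraise} contains the main step, which raises the frequency, and Section \ref{seclower} proves Theorem \ref{lower}. We close with some remarks on what remains open. The pseudomodes are constructed in Appendix \ref{wkb}.

\section{Preliminaries}\label{secprelim}

In this section and the next, $c$ denotes absolute constants. We use Poincar\'e's inequality, Agmon's inequality $\|u\|_{L^\infty}^2\le c|u||Au|$, and the enstrophy inequality $\frac d{dt}\|U\|^2+|AU|^2\le G^2$, see \cite{CF}. The last of these gives, for solutions in $\B$,
\begin{equation}\label{Aint}
\int_t^{t+T}|AU|^2\le G^2(4+T).
\end{equation}

Consider two solutions in $\B$ with the same force. Let $m$ be their mean and $w$ their difference. Then $m$ lies in $\B$ and satisfies \eqref{Aint}. The vorticity $\xi=\curl w$ has $\|\xi\|_0=\|w\|$ and $\|\xi\|_1=|Aw|$, and it solves
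\begin{equation}\label{diff}
\xi_t-\Delta\xi=F,\qquad F=-m\cdot\nabla\xi-w\cdot\nabla\curl m .
\end{equation}

\begin{proposition}\label{energy}
For $r=0,1,2$ we have
\begin{equation}\label{three}
\frac d{dt}\|w\|_r^2+\|w\|_{r+1}^2\le c|Am|^2\|w\|_r^2 .
\end{equation}
Moreover, while $w\ne0$ the quotient $\Lambda=|Aw|^2/\|w\|^2$ satisfies
\begin{equation}\label{quot}
\frac d{dt}\sqrt\Lambda\le\frac12\|m\|_{L^\infty}^2\sqrt\Lambda+c|Am|^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $r=0$ use $|(B(w,m),w)|\le\|m\|_{L^\infty}|w|\,\|w\|$. For $r=1,2$ multiply \eqref{diff} by $\xi$ and by $-\Delta\xi$, and use
$$|(F,\xi)|\le\|w\|_{L^\infty}|Am|\,\|w\|,\qquad
\|F\|_0\le\|m\|_{L^\infty}|Aw|+\|w\|_{L^\infty}|Am| .$$
Young's inequality and $\|u\|_{L^\infty}\le c|Au|$ give \eqref{three}. The equation for $w$ is linear, so these estimates are justified by Galerkin approximation. They show that, after the initial time, $\xi$ is continuous in $H^1$ and locally square integrable in $H^2$. We may therefore compute
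$$\tfrac12\|\xi\|_0^2\,\Lambda'=-\|\Delta\xi+\Lambda\xi\|_0^2-(F,\Delta\xi+\Lambda\xi)\le\tfrac14\|F\|_0^2 .$$
Since $\|w\|_{L^\infty}^2\le c\|w\|^2\sqrt\Lambda$, we obtain $\Lambda'\le\|m\|_{L^\infty}^2\Lambda+c|Am|^2\sqrt\Lambda$, which is \eqref{quot}.
\end{proof}

By \eqref{Aint}, \eqref{three} and Gronwall's inequality, for $T>0$,
\begin{equation}\label{growth}
\|w(t+T)\|\le e^{cG^2(1+T)}\|w(t)\|,\qquad |Aw(t+T)|\le C(G,T)\,|w(t)| .
\end{equation}

For the lower bound we regard $m$ as a control. Write $\bx=(x,y)$, $\nabla^\perp=(-\partial_y,\partial_x)$ and $\{a,b\}=a_xb_y-a_yb_x$. With $m=\nabla^\perp\phi$ and $\xi=\Delta\psi$, equation \eqref{diff} becomes
\begin{equation}\label{lin}
\xi_t-\Delta\xi+\N(\phi,\psi)=0,\qquad
\N(\phi,\psi)=\{\phi,\Delta\psi\}+\{\psi,\Delta\phi\}.
\end{equation}
Multiplying by $\xi$ shows that
\begin{equation}\label{crude}
\frac d{dt}\|\xi\|_0\le\|\nabla\Delta\phi\|_{L^\infty}\|\xi\|_0 .
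\end{equation}

\begin{lemma}\label{pair}
Let $s_*=2s+10$. Suppose that smooth real functions $\phi$ and $\xi=\Delta\psi$ solve \eqref{lin} for $t\ge t_0-1$, with $\|\phi\|_{C^{s_*}}+\sup_t\|\xi\|_0\le R_0$. Then $U^\pm=\nabla^\perp(\phi\pm\psi)$ solve \eqref{nse} with one and the same smooth force $f$. For $t\ge t_0$, the $C^s$ norms of $f$ and $U^\pm$ are bounded in terms of $s$ and $R_0$.
\end{lemma}

\begin{proof}
Substitute $\phi\pm\psi$ into the vorticity equation. The terms that are odd in $\psi$ cancel by \eqref{lin}, so both signs give
$$\curl f=\Delta\phi_t-\Delta^2\phi+\{\phi,\Delta\phi\}+\{\psi,\Delta\psi\}.$$
Parabolic smoothing for \eqref{lin} on time intervals of length one bounds $\xi$ in $H^{2s+7}$. The equation then bounds its time derivatives.
\end{proof}

Finally, let $e_p=e^{ip\cdot\bx}$ and $n\wedge k=n_1k_2-n_2k_1$. A direct calculation gives
\begin{equation}\label{triad}
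\N(e_n,e_k)=(n\wedge k)\big(|k|^2-|n|^2\big)e_{n+k}.
\end{equation}

\section{Sufficient Resolution}\label{secupper}

By Agmon's inequality and \eqref{Aint}, the integral of $\|m\|_{L^\infty}^2$ over an interval of length $\tau\le1$ is at most $cG^2\sqrt\tau$. We fix $c_0$ so that this is at most $1$ when $\tau=c_0G^{-4}$.

\begin{proposition}\label{dichotomy}
There are positive constants $c_2$ and $c_3$, depending only on $c_1$, with the following property. If $h^{-1}\ge c_3G^2$ and $w$ is the difference of two solutions in $\B$ on $[t-\tau,t]$, then
$$\|w(t)\|\le\max\Big\{\frac2h\|I_hw(t)\|_{L^2},\ \exp\Big(cG^2-\frac{c_2\tau}{h^2}\Big)\|w(t-\tau)\|\Big\}.$$
\end{proposition}

\begin{proof}
We may assume $w(t)\ne0$. By uniqueness, $w\ne0$ on the whole interval. Fix $a\in(0,1]$ with $a\sqrt{2c_1}\le1/2$.

Suppose first that $\sqrt{\Lambda(t)}\le a/h$. At time $t$, interpolation and \eqref{typetwo} give
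$$\|w\|\le\frac{|w||Aw|}{\|w\|}\le\frac ah\Big(\|I_hw\|_{L^2}+\sqrt{2c_1}\,h\|w\|\Big).$$
Hence $\|w\|\le2h^{-1}\|I_hw\|_{L^2}$.

Suppose next that $\sqrt{\Lambda(t)}>a/h$. For $t'\in(t-\tau,t)$, inequality \eqref{quot} and the choice of $\tau$ give
$$\sqrt{\Lambda(t)}\le2\sqrt{\Lambda(t')}+cG^2 .$$
If $c_3$ is large enough, then $\sqrt{\Lambda(t')}\ge a/(4h)$. By \eqref{three} with $r=1$,
$$\frac d{dt'}\log\|w\|^2\le-\Lambda+c|Am|^2 .$$
Integration over the interval gives the second bound, with $c_2=a^2/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The set of admissible $z$ in Definition \ref{algorithm} contains $U(t_{n+1}-\tau)$. It is bounded in $V$. It is closed in $H$, by the second estimate in \eqref{growth} and because $I_h$ is bounded on $\DA$. It is therefore weakly compact in $V$, and a nearest point $z_n$ exists.

Put $d_n=\|U(t_n)-u_n\|$. Since $z_n$ is at least as close to the forecast as the true state is,
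$$\|z_n-U(t_{n+1}-\tau)\|\le2\|(u-U)(t_{n+1}-\tau)\|\le2e^{cG^2(1+\delta)}d_n .$$
Also $\|I_h(u_{n+1}-U(t_{n+1}))\|_{L^2}\le2\eta$. Proposition \ref{dichotomy} gives
$$d_{n+1}\le\max\{4\eta/h,\ \gamma d_n\},\qquad
\gamma=2\exp\big(cG^2(1+\delta)-c_0c_2G^{-4}h^{-2}\big).$$
If $C_0$ in \eqref{linear} is large, then $\gamma\le e^{-\delta}$. As $d_0\le4G$, the bound at the times $t_n$ follows by induction. The first estimate in \eqref{growth} covers the intermediate times.
\end{proof}

\section{Operations on Plane Waves}\label{secwaves}

We now begin the proof of Theorem \ref{lower}. The order in which constants are chosen matters. First $s$ is fixed, and $C$ denotes constants that depend only on $s$. Next a large exponent $L$ is chosen. In particular, the exponent in a bound $K^C$ never depends on $L$. Last, we choose a large odd integer $K_0=K_0(s,L)$, and all statements concern frequencies $K\ge K_0$. Constants implied by $O(\cdot)$ may depend on $s$ and $L$.

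A mode $p\in\mathbb Z^2$ is called {\it odd\/} or {\it even\/} according to the parity of $p_1$. A {\it state\/} is a smooth real function with only odd modes. A {\it control\/} on a time interval is a smooth real function $\phi$ that has only even modes and vanishes near the ends of the interval. Under a control, equation \eqref{lin} takes states to states. We call a control {\it bounded\/} if $\|\phi\|_{C^{s_*}}\le C$.

An odd mode $k$ is {\it admissible\/} if its components are coprime and $|k|\ge K_0$. The odd modes parallel to such a $k$ are its odd multiples. We write $\zeta^\perp$ for the part of a state $\zeta$ whose modes are not parallel to $k$.

\begin{definition}
Let $k$ be admissible. A {\it $k$-wave of amplitude $a>0$\/} is a state
$$\xi=a\big(\cos(k\cdot\bx+\theta_0)+\zeta\big)\qquad\hbox{with}\qquad\|\zeta\|_0\le|k|^{-L/2}.$$
It is {\it clean\/} if in addition $\|\zeta\|_0\le e^{-|k|^2}$ and $\|\zeta^\perp\|_0\le e^{-|k|^4}$.
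\end{definition}

In the proofs we take $a=1$ and $\theta_0=0$, by linearity and translation. In this section $K=|k|$. By \eqref{triad},
\begin{equation}\label{ladder}
\N(e_n,2\cos k\cdot\bx)=\gamma(n)(e_{n+k}-e_{n-k}),\qquad\gamma(n)=(n\wedge k)(K^2-|n|^2).
\end{equation}
Let $p$ be odd and not parallel to $k$, with $p\cdot k\ge0$. Then the modes $n=p+k,\ p+3k,\dots$ are even, and for each of them $\gamma(n)$ is a nonzero integer. If $p\cdot k<0$, the same holds with $-k$ in place of $k$.

Twice we shall define a control by feedback, as a linear function of finitely many Fourier coefficients of the unknown $\zeta$. The closed system is then semilinear parabolic, and its solution stays smooth as long as it is bounded in $L^2$. The coefficients of the system and their derivatives will be bounded by powers of $K$. Differentiating the system $r$ times in $t$ bounds $\partial_t^r\zeta$ in $H^{-2r}$. Consequently the $C^{s_*}$ norm of the feedback is at most $K^C$ times the size of the unknowns and of the source terms. Once it has been found, the feedback is an ordinary control, and \eqref{lin} is again a linear equation.

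\begin{lemma}[Cleaning]\label{clean}
Given a $k$-wave and $T\in[1,3]$, there is a bounded control that takes it in time $T$ to a clean $k$-wave. The amplitude is multiplied by a factor between $\frac12e^{-K^2T}$ and $2e^{-K^2T}$.
\end{lemma}

\begin{proof}
Write $\xi=e^{-K^2t}(\cos k\cdot\bx+\zeta)$. Then
\begin{equation}\label{cleaneq}
\zeta_t-\Delta\zeta-K^2\zeta+{\cal C}\phi=-\N(\phi,\Delta^{-1}\zeta),\qquad
{\cal C}\phi=-K^{-2}\N(\phi,\cos k\cdot\bx).
\end{equation}
The function ${\cal C}\phi$ has no modes parallel to $k$. Let $P$ be the projection onto the odd modes $p$ that are not parallel to $k$ and have $|p|\le3K^2$. A telescoping sum of the identities \eqref{ladder} produces $e_p-e_{p'}$ with $|p'|>3K^2$. Taking real parts, we see that $P{\cal C}$ has a right inverse whose values are even trigonometric polynomials, with degree and norm at most $K^C$. Use it to define $\phi$ by
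$$P{\cal C}\phi=9K^4\theta(t)P\zeta .$$
Here $0\le\theta\le1$ is a cutoff in $(0,T)$, equal to $1$ except on two intervals of length $K^{-4}$.

Put $\|\zeta^\perp\|_*^2=\|P\zeta\|_0^2+K^{-2r}\|(1-P)\zeta^\perp\|_0^2$. Choose $r$, independently of $L$, so that $K^{-r}\|{\cal C}\phi\|_0\le\|P\zeta\|_0$. As long as $\|\zeta\|_0\le K^{-L/4}$, we have
\begin{equation}\label{cleansource}
\|\N(\phi,\Delta^{-1}\zeta)\|_{-1}\le K^C\|P\zeta\|_0\|\zeta\|_0\le\|\zeta^\perp\|_* .
\end{equation}
The symbol of $-\Delta-K^2+9K^4P$ on the nonparallel modes is at least $\frac12|p|^2+4K^4$. The energy estimate in the norm $\|\cdot\|_*$ therefore gives
$$\frac d{dt}\|\zeta^\perp\|_*\le\big(-3K^4+9K^4(1-\theta)\big)\|\zeta^\perp\|_* .$$
Hence $\|\zeta^\perp\|_0\le K^{C-L/2}e^{-3K^4t}$.

The parallel modes are forced only by the term in \eqref{cleansource}. Thus the coefficients of $e_{\pm k}$ change by at most $K^{C-L/2}$. The remaining parallel part $z$ has frequencies at least $3K$, so
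$$\frac d{dt}\|z\|_0^2+7K^2\|z\|_0^2\le\|\zeta^\perp\|_*^2,$$
and $\|z\|_0\le K^{C-L/2}e^{-3K^2t}$. For large $L$ these bounds keep $\|\zeta\|_0$ below $K^{-L/4}$ and show that the control is bounded. At time $T$ we absorb the coefficients of $e_{\pm k}$ into the amplitude and the phase.
\end{proof}

The next two operations use a weak pulse. Fix $0\le\beta\in C_c^\infty(0,1)$ with integral one. Let $\phi_0$ be an even trigonometric polynomial of degree at most $2K$ with coefficients at most $K^C$. Apply the bounded control $\phi=K^{-L}\beta(K^2t)\phi_0$ to a clean $k$-wave. Duhamel's formula and \eqref{crude} give
\begin{equation}\label{pulse}
\xi(K^{-2})=e^{-1}\cos k\cdot\bx+K^{-L}{\cal M}\,\N(\phi_0,\cos k\cdot\bx)+z,\qquad\|z\|_0\le K^{C-2L}.
\end{equation}
Here ${\cal M}$ is the Fourier multiplier $K^{-4}\int_0^1e^{-t-(1-t)|p|^2/K^2}\beta(t)\,dt$, which is comparable to $K^{-4}$ for $|p|\le3K$.

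\begin{lemma}[Lowering]\label{down}
Let $k'$ be admissible with $|k'|^2\le K^2-K^{3/2}$. A bounded control takes a clean $k$-wave to a $k'$-wave in time $K^{-2}+K^{-1}$. The amplitude is multiplied by at least $e^{-2K}$.
\end{lemma}

\begin{proof}
We may assume $k\cdot k'\ge0$. Take $n=k+k'$ and $\phi_0=\cos n\cdot\bx$. The solution that starts from $\cos k\cdot\bx$ has only the modes $\pm(k+ln)$ with $l\in\mathbb Z$. Apart from $\pm k'$, they all have length at least $K$. By \eqref{ladder} and \eqref{pulse}, the coefficient of $e_{k'}$ after the pulse is at least $K^{-L-5}$ in modulus.

Now wait for a time $1/K$. The other modes of this solution lose a factor $e^{-\sqrt K}$ relative to $e_{k'}$. The contribution of the initial remainder $\zeta$ is at most $2e^{-K^2}$, while the coefficient of $e_{k'}$ is still at least $K^{-L-5}e^{-K}$.
\end{proof}

\begin{lemma}[Hiding]\label{hide}
Fix a standard observation of order $M\ge K_0$. Let $16M\le K\le40M$ and $k_*=(1,M)$. A bounded control takes a clean $k$-wave to a $k_*$-wave in time at most $2$, in such a way that the observation of $\nabla^\perp\psi$ is zero at an intermediate time. Both times depend only on $K$. The amplitude is multiplied by at least $e^{-K^2}$.
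\end{lemma}

\begin{proof}
We first associate with each odd $p$, $|p|>M$, a vorticity $\widetilde e_p$ that gives the same observation as $e_p$. Its modes will be odd with length in $[4M,8M]$, and its coefficients will be at most $K^C$. For observation (i) take $\widetilde e_p=0$.

For (ii) and (iii), the data of $e_p$ are the values of $-i\,\varsigma(p)p^\perp|p|^{-2}e_p$ on the grid. Here $\varsigma=1$ for (ii), while for (iii) $\varsigma(p)$ is the mean of $e_p$ over $[0,2\pi/M]^2$. Choose $p'\equiv p$ modulo $2M$ in $[4M,6M)\times[0,2M)$, and let $p''=p'+(0,2M)$. These two vectors are linearly independent, and $e_p=e_{p'}=e_{p''}$ on the grid. A combination of $e_{p'}$ and $e_{p''}$ therefore serves for (ii). For (iii) take $\widetilde e_p=0$ if $\varsigma(p)=0$. If $\varsigma(p)\ne0$ and $p_2=0$, then $p'$ is parallel to $p$ and $|\varsigma(p')|\ge K^{-C}$, so a multiple of $e_{p'}$ serves. In the remaining case neither component of $p$ is divisible by $M$. Then $|\varsigma(p')|$ and $|\varsigma(p'')|$ are at least $K^{-C}$, and we proceed as for (ii).

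Let ${\cal E}$ be the space of states with modes $|p|\le K/2$. For a state $z=\sum\widehat z_pe_p$ put
$$\Pi z=\sum_{|p|\le2M}\widehat z_pe_p+\re\sum_{|p|>2M}\widehat z_p\widetilde e_p\in{\cal E}.$$
Then $\|\Pi z\|_0\le K^C\|z\|_2$. The state $z-\Pi z$ has zero observation and no modes with $|p|\le2M$. Let $g_*\in{\cal E}$ be the multiple of $\re(e_{k_*}-\widetilde e_{k_*})$ with norm $1/2$. Its observation is also zero.

No mode of ${\cal E}$ is parallel to $k$. By \eqref{ladder}, the mode $n=p\pm k$ of $\phi_0$, with the sign of $p\cdot k$, creates $e_p$ together with one mode of length at least $2K$. Put $t_*=2LK^{-2}\log K$. On ${\cal E}$ the operator $e^{-t_*\Delta}$ has norm at most $K^{L/2}$. For $g\in{\cal E}$ with $\|g\|_0\le1$ we can therefore choose $\phi_0$, linearly in $g$, so that the part of the second term of \eqref{pulse} lying in ${\cal E}$ equals $K^{-3L/2}e^{-t_*\Delta}g$.

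After the pulse, wait for the time $t_*$. Modes of length at least $K$ lose a factor of at least $K^{-2L}$. The state is then
$$K^{-3L/2}\big(g+z(g)\big),\qquad\|z(g)\|_2\le K^{C-L/2},$$
where $z(g)$ is continuous in $g$. By Brouwer's theorem the map $g\mapsto g_*-\Pi z(g)$ has a fixed point in the unit ball of ${\cal E}$. For this $g$ the state is a multiple of $g_*+z-\Pi z$, and its observation is zero.

The only modes of $g_*+z-\Pi z$ with $|p|\le2M$ are $\pm k_*$, and their coefficients are at least $K^{-C}$. After a further unit of time without control, the state is a $k_*$-wave with the stated amplitude.
\end{proof}

The last operation is used only at one fixed frequency, so the size of its control may depend on $k$. It rests on the instability of Kolmogorov flow found by Meshalkin and Sinai \cite{MS}.

\begin{lemma}[Amplifying]\label{amplify}
There is a control, depending only on $k$, that takes every clean $k$-wave to a $k$-wave in unit time and multiplies the amplitude by at least $e^{4K^2}$.
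\end{lemma}

\begin{proof}
Let $n=2k^\perp$ and $\phi=g(t)\cos n\cdot\bx$. By \eqref{triad}, the Fourier coefficients of $\xi$ satisfy
\begin{equation}\label{chain}
\widehat\xi_p'+|p|^2\widehat\xi_p=\tfrac12g\,(n\wedge p)\big(b_{p-n}\widehat\xi_{p-n}-b_{p+n}\widehat\xi_{p+n}\big),\qquad b_p=1-\frac{4K^2}{|p|^2}.
\end{equation}
On each chain $p+\mathbb Zn$ the right-hand side conserves $\sum b_p|\widehat\xi_p|^2$.

First drop the viscous term and start from $e_k$. Write $x_l$ and $b_l=1-4/(1+4l^2)$ for the coefficient and the weight at $k+ln$, and use $t'=\frac12(n\wedge k)\int g\,dt$ as time. Then $x_l'=b_{l-1}x_{l-1}-b_{l+1}x_{l+1}$, the $x_l$ are real, and
$$\sum_{l\ne0}b_lx_l^2=3(x_0^2-1),\qquad\tfrac15\le b_l<1\quad\hbox{for }l\ne0 .$$
Thus $x_0\ge1$, $\sum x_l^2\le16x_0^2$, and
$$x_0''=\tfrac15\big(6x_0+b_2(x_2+x_{-2})\big)\ge\tfrac15(6-\sqrt6)x_0\ge\tfrac14x_0 .$$
Since $x_0'(0)=0$, it follows that $x_0\ge\cosh(t'/2)$.

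Choose $g$ of one sign so that $t'$ reaches $12K^2$. If $g$ is concentrated on a short enough interval in $(0,1/2)$, the viscous solution at the end of that interval is as close in $L^2$ as we wish to the inviscid one. By time $1$ the mode $k$ has lost a further factor of at most $e^{-K^2}$, and the other modes of the chain have lost an additional $e^{-2K^2}$.

It remains to consider the initial remainder $\zeta$. We absorb its modes $\pm k$ into the main term. On the chains through $3k,5k,\dots$ we have $\frac59\le b_p\le1$, so these grow by a factor of at most $2$. By \eqref{crude}, the part $\zeta^\perp$ grows to at most $e^{96K^3-K^4}$. Both contributions are negligible.
\end{proof}

\section{Raising the Frequency}\label{secraise}

In this section $K\ge K_0$ is an odd integer, and $J=J(K)$ is the power of two determined by
\begin{equation}\label{Jdef}
8L\log K\le K/J<16L\log K .
\end{equation}
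The modes $(K,J)$ and $(K,4J)$ are admissible. We shall prove

\begin{proposition}[Raising]\label{up}
A bounded control takes a clean $(K,J)$-wave to a $(K,4J)$-wave in time $3\log K$. The amplitude is multiplied by at least $e^{-7K^2\log K}$.
\end{proposition}

Put $T=\log K$ and $\eps=1/\log K$. On $[0,3T]$ choose $\alpha(t)\in[0,1]$ and $j(t)\in[J,4J]$ so that $\alpha$ and $j/J$ are fixed smooth functions of $t/T$, and
$$\alpha=0\hbox{ near }0\hbox{ and }3T,\quad\alpha=1\hbox{ on }[T,2T],\quad
j=J\hbox{ on }[0,T],\quad j=4J\hbox{ on }[2T,3T].$$
The main part of the control is the shear $\alpha(t)\cos y$. Define
$$d=\frac{K\alpha}{2j},\qquad\kappa=-(1-\alpha)L\log K,\qquad q=ij+d\sin y,$$
and the envelopes
$$\rho_+=e^{-d(1+\cos y)},\qquad\rho_-=e^{\kappa-d(1-\cos y)},\qquad\rho=\rho_++\rho_- .$$
The envelope $\rho_+$ is largest at $y_+=\pi$, and $\rho_-$ is largest at $y_-=0$. Their product $e^{\kappa-2d}$ does not depend on $y$. We have $d=O(\log K)$, and every derivative of $\log\rho$ in $(y,t)$ is bounded by a power of $\log K$. In this section primes denote derivatives in $y$, and $D=\partial_y^2-K^2$.

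The function $\psi=e^{-\int\sigma dt}\re(e^{iKx}\varphi(y,t))$ solves \eqref{lin} with $\phi=\alpha\cos y$ precisely when
$${\cal L}_\sigma\varphi:=(\partial_t-\sigma-D+iK\alpha\sin y)D\varphi+iK\alpha\sin y\,\varphi=0 .$$
The next lemma, proved in Appendix \ref{wkb}, provides two approximate solutions.

\begin{lemma}\label{modes}
There are smooth functions $\varphi_\pm(y,t)$, periodic in $y$, and real functions $\sigma(t)$ and $\vartheta(t)$ with $|\sigma-K^2-j^2|\le K$, such that the following holds. Let
$$E_\pm=\rho_\pm e^{i\vartheta\pm ij(y-y_\pm)}\qquad\hbox{for }|y-y_\pm|<\pi,$$
extended periodically.
\begin{enumerate}
\item[(a)] The derivatives in $(y,t)$ of order $r\ge0$ of $\sigma$ and $\rho^{-1}\varphi_\pm$ are $O(K^{C_r})$. Those of $\rho^{-1}{\cal L}_\sigma\varphi_\pm$ are $O(K^{C_r-L})$. Here $C_r$ depends only on $r$.
\item[(b)] $\partial_y^r\varphi_\pm=(\pm ij)^r\big(E_\pm+O(\eps\rho)\big)$ for $r=0,1,2$.
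\item[(c)] $\varphi_\pm''-q^2\varphi_\pm=O(\eps J\rho)$, and $\partial_y^r(\varphi_\pm''+j^2\varphi_\pm)=O(KJ^r\rho)$ for $r=0,1,2$.
\item[(d)] At $t=0$ and $t=3T$ we have $\varphi_+=E_+$ and $\|\varphi_-\|_{C^2}\le K^{C-L}$.
\end{enumerate}
\end{lemma}

Put $\varphi=\varphi_++\varphi_-$ and $\psi_a=\re(e^{iKx}\varphi)$. This approximate solution connects the two plane waves. It is very unstable, because modes $(K,p_2)$ with $|p_2|<j$ grow relative to it at rates of order $J^2$. We stabilize it with an additional control
$$\phi_1=\re\big(e^{2iKx}b(y,t)\big).$$
The function $\N(\phi_1,\psi_a)$ has $x$-frequencies $\pm K$ and $\pm3K$. Its part with frequencies $\pm K$ is $\re(\frac12iKe^{iKx}\T b)$, where
$$\T b=2b\,\overline{D\varphi}'+b'\,\overline{D\varphi}-2(b''-4K^2b)\overline\varphi'-(b''-4K^2b)'\,\overline\varphi .$$
With the notation $[v,\chi]=v'\chi-v\chi'$, integration by parts shows that the adjoint in $L^2(0,2\pi)$ is
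\begin{equation}\label{adjoint}
\T^*\chi=[D\varphi,\chi]-(\partial_y^2-4K^2)[\varphi,\chi].
\end{equation}
The following lemma says that $b$ can act on all the unstable modes, except possibly for the amplitudes of $\varphi_+$ and $\varphi_-$. It is essential that the bound does not involve $\max\rho/\min\rho$.

\begin{lemma}\label{lever}
Let $t\in[0,3T]$, let $X(y)$ be a trigonometric polynomial of degree at most $6J$, and put $\chi=X/\rho$. Then
$$\|X\|_0\le\|\T^*\chi\|_0+\Big|\int\chi\,\overline{D\varphi_+}\,dy\Big|+\Big|\int\chi\,\overline{D\varphi_-}\,dy\Big| .$$
\end{lemma}

\begin{proof}
Suppose that $\|X\|_0=1$ and that the right-hand side is at most $1$. We derive a contradiction for large $K$. Note that $\|\rho\,\partial_y^r\chi\|_0=O(J^r)$ and that $J/K\le\eps$.

\smallskip\noindent{\it Step 1. The Wronskian $W=[\varphi,\chi]$ is small.} Put $e=\varphi''+j^2\varphi$. Then \eqref{adjoint} reads
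$$(3K^2-j^2-\partial_y^2)W=\T^*\chi-[e,\chi].$$
By (c), $\|[e,\chi]\|_0=O(KJ)$ and $\|[e,\chi]'\|_0=O(KJ^2)$. Inverting the operator on the left gives
\begin{equation}\label{W}
\|W\|_0=O(\eps),\qquad\|W'\|_0=O(\eps J).
\end{equation}
Let $g=\chi''-q^2\chi$. Since $W'=(\varphi''-q^2\varphi)\chi-\varphi g$, we conclude from (c) that $\|\varphi g\|_0=O(\eps J)$.

\smallskip\noindent{\it Step 2. Division by $\varphi$.} The function $Y=\rho g$ is obtained from $X$ by a second-order differential operator. Each derivative of its coefficients is bounded by $K^2$ times a power of $\log K$. The part of $Y$ with frequencies above $7J$ is therefore smaller than any power of $K$ in $H^1$, and
$$\|Y'\|_0\le7J\|Y\|_0+1 .$$
On each of $(0,\pi)$ and $(\pi,2\pi)$ we have $|E_++E_-|\ge\rho\,|\cos(jy+\hbox{const})|$. Fix a small $\mu>0$. By (b), for large $K$ the set $\Sigma=\{|\varphi|<\mu\rho\}$ fills at most a fraction $C\mu$ of each interval of length $2\pi/J$. Divide the circle into such intervals $I$. The Sobolev inequality on each of them gives
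$$\int_\Sigma|Y|^2\le C\mu\sum_I|I|\sup_I|Y|^2\le C\mu\big(\|Y\|_0^2+J^{-2}\|Y'\|_0^2\big).$$
For small $\mu$ this is at most $\frac12\|Y\|_0^2+1$. Outside $\Sigma$ we have $|Y|\le|\varphi g|/\mu$. Hence $\|\rho g\|_0=O(\eps J)$.

\smallskip\noindent{\it Step 3. Integration.} Put $v_\pm=(q\chi\pm\chi')/(2ij)$. Then
$$v_\pm'\mp qv_\pm=g_\pm:=\frac{q'\chi\pm g}{2ij},\qquad\|\rho g_\pm\|_0=O(\eps).$$
Since $E_\pm'=\pm qE_\pm$, there are constants $c_\pm$ such that, for $|y-y_\pm|<\pi$,
$$\rho\,(v_\pm-c_\pm E_\pm)=\rho E_\pm\int_{y_\pm}^y\frac{\rho g_\pm}{\rho E_\pm}.$$
The function
\begin{equation}\label{monotone}
\rho|E_\pm|=\rho_\pm^2+e^{\kappa-2d}
\end{equation}
is nonincreasing in $|y-y_\pm|$. It follows that $\rho(v_\pm-c_\pm E_\pm)=O(\eps)$ uniformly. As $v_++v_-=(1+O(\eps))\chi$, we obtain
\begin{equation}\label{Xrep}
\big\|X-\rho(c_+E_++c_-E_-)\big\|_0=O(\eps).
\end{equation}
Moreover $\|\rho v_\pm\|_0=O(1)$, so that $c_\pm e^{\kappa-2d}=O(1)$.

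\smallskip\noindent{\it Step 4. The constants $c_\pm$.} By (b), $D\varphi_\pm=-(K^2+j^2)(E_\pm+O(\eps\rho))$. Our assumption therefore gives $\int X\rho^{-1}\overline{E_\pm}=O(\eps)$. Insert \eqref{Xrep}. The product $E_+\overline{E_-}$ has constant modulus $e^{\kappa-2d}$ and oscillates with frequency $2j$, so the cross terms are $O(1/J)$. Thus $c_\pm\int\rho_\pm^2=O(\eps)$. Since $\max\rho_\pm^2\le C(1+d)^{1/2}\int\rho_\pm^2$ and $d=O(1/\eps)$,
$$c_\pm\max\rho_\pm^2=O(\eps^{1/2}).$$
In particular $c_+=O(\eps^{1/2})$. Finally, by (b) and Step 3, up to errors $O(\eps)$ in $L^2$,
$$\frac W{2ij}=E_+v_--E_-v_+=(c_--c_+)E_+E_- .$$
By \eqref{W} this gives $c_-e^{\kappa-2d}=O(\eps^{1/2})$. Now \eqref{monotone} and \eqref{Xrep} imply $\|X\|_0=O(\eps^{1/2})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
The nonparallel part of a clean wave has size at most $e^{-K^4}$. By \eqref{crude} it remains negligible under any bounded control on $[0,3T]$. We may therefore discard it. The rest of the initial state lies in the space ${\cal X}$ of states whose $x$-frequencies are odd multiples of $K$. This space is preserved under the control $\phi=\alpha\cos y+\phi_1$.

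After a translation and a change of amplitude, we look for the solution in the form
$$\psi=e^{-\int_0^t\sigma}\,(\psi_a+\psi_1),\qquad
\psi_1=\re\big(e^{iKx}(a_+\varphi_++a_-\varphi_-)\big)+\Delta^{-1}(\rho\zeta).$$
Here $\zeta(t)\in{\cal X}$ and $a_\pm(t)\in\mathbb C$, with $a_\pm(0)=0$. By (d), $\|\zeta(0)\|_0\le K^{C-L}$. Equation \eqref{lin} becomes
\begin{equation}\label{zeta}
\zeta_t-\Delta\zeta-\sigma\zeta+{\cal R}\zeta+{\cal C}=F,
\end{equation}
where
\begin{align*}
{\cal R}\zeta&=\frac{\rho_t-\rho''}\rho\,\zeta-\frac{2\rho'}\rho\,\zeta_y+\alpha\sin y\,\partial_x\big(\zeta+\rho^{-1}\Delta^{-1}\rho\zeta\big),\\
{\cal C}&=\rho^{-1}\Big(\N(\phi_1,\psi_a)+\re\big(e^{iKx}(\dot a_+D\varphi_++\dot a_-D\varphi_-)\big)\Big),\\
F&=-\rho^{-1}\Big(\N(\phi_1,\psi_1)+\re\sum_\pm(1+a_\pm)e^{iKx}{\cal L}_\sigma\varphi_\pm\Big).
\end{align*}

Let $P$ and $P_0$ be the projections onto the modes with $|p_1|=K$ and, respectively, $|p_2|\le6J$ and $|p_2|\le5J$. Lemma \ref{lever} says that the adjoint of the map ${\cal K}\colon(b,\dot a_+,\dot a_-)\mapsto P{\cal C}$ is bounded below by an absolute constant. So ${\cal K}^*({\cal K}{\cal K}^*)^{-1}$ is a right inverse. By (a) and \eqref{adjoint}, it is bounded by $K^C$ together with as many derivatives in $y$ and $t$ as we need. Use it to define $b$ and $\dot a_\pm$ by
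$$P{\cal C}=20J^2\theta(t)P_0\zeta .$$
Here $0\le\theta\le1$ is a cutoff in $(0,3T)$, equal to $1$ except on two intervals of length $K^{-2}$. Then
\begin{equation}\label{size}
\|\phi_1(t)\|_{C^3}+|\dot a_\pm|+\|{\cal C}\|_0\le K^C\|P_0\zeta\|_0 .
\end{equation}

The feedback excites modes outside the range of $P$, and we give these modes a small weight. Let $\|\zeta\|_*$ be the $L^2$ norm of $\sum\omega(p)\widehat\zeta_pe_p$, where
$$\omega(p)=\max\big\{(1+(|p_2|-5J)_+)^{-r},\,K^{-r}\big\}\quad\hbox{if }|p_1|=K,$$
and $\omega(p)=K^{-r}$ otherwise. Then $\omega=1$ on the range of $P_0$, and $\omega\le J^{-r}$ outside the range of $P$. By \eqref{size} we can choose $r$, independently of $L$, so that
$$\|(1-P){\cal C}\|_*\le\|\zeta\|_* .$$

We have $\omega(p_1,p_2+l)\le(1+|l|)^r\omega(p_1,p_2)$. Hence multiplication by a function $g(y)$ has norm at most $\sum_l(1+|l|)^r|\widehat g_l|$ for $\|\cdot\|_*$. For the coefficients of ${\cal R}$ this is at most a power of $\log K$. All frequencies in ${\cal X}$ are at least $K$, so
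$$\rho^{-1}\Delta^{-1}\rho=\big(\Delta+2(\rho'/\rho)\partial_y+\rho''/\rho\big)^{-1}$$
is given on ${\cal X}$ by a Neumann series. It gains two derivatives with a bounded constant, for both $\|\cdot\|_0$ and $\|\cdot\|_*$. It follows that
$$\|{\cal R}\zeta\|_*\|\zeta\|_*\le K^{-1/2}\|\nabla\zeta\|_*^2 .$$
Let $Z(t)$ be the maximum of $\|\zeta\|_0+|a_+|+|a_-|$ on $[0,t]$. The same bound for $\rho^{-1}\Delta^{-1}\rho$, together with (a) and \eqref{size}, gives
$$\|F\|_{-1}\le K^C(K^{-L}+Z^2)\qquad\hbox{while }Z\le1 .$$

Since $\sigma\le K^2+17J^2$, the symbol of $-\Delta-\sigma+20J^2P_0$ is at least $\frac14(p_2^2+J^2)$ when $|p_1|=K$, and at least $\frac12|p|^2$ when $|p_1|\ge3K$. In both cases it is at least $\frac14(J/K)^2|p|^2$. By \eqref{Jdef}, this dominates the contributions of ${\cal R}$ and $(1-P){\cal C}$. The energy estimate for \eqref{zeta} therefore yields
$$\frac d{dt}\|\zeta\|_*^2+\frac{J^2}4\|\zeta\|_*^2\le40J^2(1-\theta)\|\zeta\|_*^2+K\|F\|_{-1}^2 .$$
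Apply Gronwall's inequality, use $\|\zeta\|_0\le K^r\|\zeta\|_*$, and integrate \eqref{size} to bound $a_\pm$. The result is
$$Z\le K^C(K^{-L}+Z^2).$$
For large $L$, continuity gives $Z\le2K^{C-L}$ on $[0,3T]$. In particular the control is bounded. By (d), the final state is a $(K,4J)$-wave. The bound on its amplitude follows from $\sigma\le2K^2$.
\end{proof}

\section{Necessary Resolution}\label{seclower}

We now put the five operations together. From here on $L$ and $K_0$ are fixed, and the constants $C_1,C_2,\dots$ may depend on them, hence only on $s$.

\begin{proof}[Proof of Theorem \ref{lower}]
A standard observation of order $M$ is determined by the one whose order is any multiple of $M$. After increasing $C_*$, we may therefore assume $M\ge4K_0$. Put $k_0=(K_0,J(K_0))$.

Given an odd $K\ge K_0$, let $J=J(K)$ and choose an odd $K'$ with
$$J^2\le K'^2-K^2\le2J^2 .$$
This is possible because $J^2\gg K$. Then $J(K')\le2J$, so that
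$$|(K,4J)|^2-|(K',J(K'))|^2\ge10J^2\ge|(K,4J)|^{3/2}.$$
Thus cleaning, raising, cleaning and lowering take a $(K,J(K))$-wave to a $(K',J(K'))$-wave. We let each of these cleanings last one unit of time. The duration of this stage and the decrease in the logarithm of the amplitude are both at most
$$CK^2\log K\le C_1(K'^2-K^2)(\log K)^3 .$$

An {\it excursion\/} starts from a $k_0$-wave and repeats this stage until $K\ge16M$ for the first time. It then cleans, hides, cleans again, and lowers from $k_*$ to $k_0$. The bounds above telescope. Hence the duration of an excursion and the total decrease in the logarithm of the amplitude are at most
$$\ell=C_2M^2(\log M)^3 .$$
The duration, and the instant at which the observation vanishes, do not depend on the initial $k_0$-wave. The control is bounded throughout. Every operation other than cleaning lasts for a time at most $C\log K$, and it follows a cleaning that reduces the amplitude by a factor of at least $e^{K^2}/2$. By \eqref{crude}, an excursion therefore decreases the amplitude, and $\|\xi\|_0$ never exceeds a fixed multiple of its initial value.

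Schedule one excursion for each $n\ge0$, so that the observation vanishes at time $t_n$. Start the first from $\cos k_0\cdot\bx$. It begins before time $t_0-1$. Divide the interval between two consecutive excursions into blocks with lengths in $[2,3]$. Suppose that the $k_0$-wave has amplitude $a$ at the start of a block.
\begin{itemize}
\item If $a\le1$, clean and then amplify. This multiplies $a$ by a factor in $[2,C_3]$.
\item If $a>1$, clean for the whole block. This multiplies $a$ by a factor in $[1/C_3,1]$.
\end{itemize}
Once $a$ lies in $[1/C_3,C_3]$, it stays there at the ends of the blocks. An excursion that starts in this range ends with $e^{-\ell}/C_3\le a\le C_3$. If $C_*$ is large, there are more than $1+\log_2(C_3e^\ell)$ blocks before the next excursion. Then $a$ exceeds $1$ at the end of some block, and the next excursion again starts in the range $[1/C_3,C_3]$.

We have constructed a smooth solution of \eqref{lin} for which $\|\phi\|_{C^{s_*}}$ and $\|\xi\|_0$ are bounded by a constant depending only on $s$. Lemma \ref{pair} gives $f$ and $U^\pm$. The difference $U^+-U^-=2\nabla^\perp\psi$ has zero observation at every $t_n$. Its norm in $V$ is $2\|\xi\|_0$, which exceeds $1$ at some time in each interval $[t_n,t_{n+1}]$.
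\end{proof}

\begin{proof}[Proof of Corollary \ref{law}]
The lower bound follows from Theorem \ref{lower} with $s=1$, where $G_*$ is a bound for the resulting forces in $H$. For the upper bound, two solutions with the same data eventually lie in $\B$. From then on, a single sequence given by Definition \ref{algorithm} converges to both of them by Theorem \ref{upper}.
\end{proof}

\section{Conclusions}

For the two-dimensional periodic Navier--Stokes equations with bounded forces, the number of measurements needed at each observation time is $\delta^{1+o(1)}$. The exponential requirement in earlier proofs is therefore not a limitation of the data. Viscosity damps an error that is invisible at resolution $h$ by a factor exponentially small in $h^{-2}$, and an algorithm that fits the data with a short piece of a true solution benefits from all of this damping. Theorem \ref{lower} shows that bounded smooth flows can come within a logarithmic factor of this exponent.

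The orders of successive excursions in Section \ref{seclower} need not be equal. Letting them tend to infinity, with gaps that grow accordingly, gives a single smooth bounded force and two distinct bounded solutions such that, for every $M$, their Fourier modes with $|k|\le M$ agree at arbitrarily late times.

Several questions remain. We do not know the correct power of the logarithm in Corollary \ref{law}, and we have not tried to optimize the power of $G$. The lower bound is proved for the three standard observations and for time-dependent forces. For a fixed steady force it is open whether the number of Fourier modes must grow with $\delta$ at all. Finally, Definition \ref{algorithm} requires a nonconvex minimization. Its time window is short and independent of $\delta$, but we have not estimated its computational cost.

\appendix
\section{Construction of the Pseudomodes}\label{wkb}

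We prove Lemma \ref{modes} by a complex WKB expansion. Primes denote derivatives in $y$ and dots denote derivatives in $t$. We write $g=\Ot(Q)$ if $g$ and each of its derivatives in $(y,t)$ are $O(Q)$ up to a power of $\log K$, which may depend on the derivative and on $L$. Thus $j=\Ot(K)$, $1/j=\Ot(1/K)$ and $d,\kappa=\Ot(1)$. Note also that $(dj/dt)/j=O(\eps)$.

\begin{proof}[Proof of Lemma \ref{modes}]
Fix a sign, put $\lambda=\pm j$, and work on the interval $|y-y_\pm|\le2\pi$ without assuming periodicity. We seek an approximate solution $e^\Phi$ of ${\cal L}_0e^\Phi=0$ with
$$\Phi=\Phi_0(t)+\int_{y_\pm}^yp,\qquad p=i\lambda+v,\qquad\dot\Phi_0=-K^2-j^2+\mu(t).$$
Put $Q=p^2+p'-K^2$, so that $De^\Phi=Qe^\Phi$. A direct calculation gives
\begin{equation}\label{residual}
\frac{{\cal L}_0e^\Phi}{Qe^\Phi}=-2i\lambda v+\mu+iK\alpha\sin y+i\dot\lambda(y-y_\pm)+{\cal F}(v),
\end{equation}
where
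$${\cal F}(v)=\int_{y_\pm}^y\dot v-v^2-v'+\frac{\dot Q-2pQ'-Q''+iK\alpha\sin y}{Q}.$$
If $v=\Ot(1)$, then $Q=-K^2-j^2+\Ot(K)$. Hence $1/Q=\Ot(K^{-2})$, $Q'=\Ot(K)$ and ${\cal F}(v)=\Ot(1)$. For two such functions with $v-\widetilde v=\Ot(K^{-n})$, we likewise have ${\cal F}(v)-{\cal F}(\widetilde v)=\Ot(K^{-n})$.

Starting from $v_0=0$, define
\begin{equation}\label{iterate}
2i\lambda v_{n+1}=\mu_n+iK\alpha\sin y+i\dot\lambda(y-y_\pm)+{\cal F}(v_n).
\end{equation}
For the plus sign, let $-\mu_n(t)$ be the mean of ${\cal F}(v_n)$ over $[0,2\pi]$. Then every $v_n$ has mean zero over that interval. By induction, $v_n$ and $\mu_n$ are $\Ot(1)$, and $v_{n+1}-v_n=\Ot(K^{-n})$. Stop at a fixed $n\ge L$ and take $v=v_{n+1}$, $\mu=\mu_n$ and $\Phi_0(0)=0$. Then \eqref{residual} is $\Ot(K^{-L})$. Denote the results by $\Phi^+$, $\Phi_0^+$ and $\mu^+$.

On $[0,T]$ and $[2T,3T]$ the function $j$ is a constant integer. There induction shows that every $v_n$ is periodic with mean zero, so $e^{\Phi^+}$ is periodic. Near $t=0$ and $t=3T$ all the $v_n$ vanish.

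For the minus sign, use \eqref{iterate} with $\mu_n=\mu^++\dot\kappa$ for every $n$, and take $\Phi_0^-=\Phi_0^++\kappa$. The same estimates hold. For both signs,
\begin{equation}\label{pform}
p=\pm q+\frac{\dot\lambda}{2\lambda}(y-y_\pm)+\Ot(K^{-1})=\pm q+O(\eps).
\end{equation}
Set $\sigma=-\re\dot\Phi_0^+=K^2+j^2+\Ot(1)$, let $\vartheta$ be the imaginary part of $\Phi_0^+$, and put
$$\widetilde\varphi_\pm=\exp\big(\Phi^\pm-\re\Phi_0^+\big).$$
Integration of \eqref{pform} gives
$$\widetilde\varphi_\pm=\rho_\pm e^{i\vartheta\pm ij(y-y_\pm)}\big(1+O(\eps)\big).$$
Moreover $\widetilde\varphi_\pm''=(p^2+p')\widetilde\varphi_\pm$. Here $p^2+p'=q^2+O(\eps J)$, and $p^2+p'+j^2$ is both $O(K)$ and $\Ot(K)$. Together with \eqref{residual}, these facts give (a), (b) and (c) for $\widetilde\varphi_\pm$.

It remains to make the functions periodic. Fix $\chi\in C_c^\infty(-4\pi/3,4\pi/3)$ with $\sum_l\chi(y+2\pi l)=1$, and put
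$$\varphi_\pm(y,t)=\sum_{l\in\mathbb Z}\chi(y+2\pi l-y_\pm)\,\widetilde\varphi_\pm(y+2\pi l,t).$$
On $|y-y_\pm|\le\pi$ this changes $\widetilde\varphi_\pm$ only where $\pm\cos y\ge1/2$. By \eqref{Jdef}, $d\ge\alpha L\log K$. In the region where $\widetilde\varphi_-$ is changed, therefore,
$$\rho_-/\rho_+=e^{\kappa+2d\cos y}\le e^{\kappa-d}\le K^{-L}.$$
The function $\widetilde\varphi_+$ is already periodic, and so is unchanged, unless $t\in[T,2T]$. For those times $\alpha=1$ and $\kappa=0$. In the region where $\widetilde\varphi_+$ is changed, therefore,
$$\rho_+/\rho_-=e^{-2d\cos y}\le K^{-L}.$$
Thus in both cases the changes and their derivatives of order $r$ are $O(K^{C_r-L}\rho)$, and (a), (b) and (c) persist.

Finally, at $t=0$ and $t=3T$ we have $v=0$ for the plus sign, and $\rho_-=K^{-L}$. This proves (d).
\end{proof}

\end{document}
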